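\documentclass[12pt]{iopart}

\usepackage{iopams}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\begin{document}

\title[Spectral bounds for directed networks]{Spectral bounds and near-optimal design for arbitrary directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Motter's theorem bounds the extreme Laplacian eigenvalues of a reversible
network in terms of the input strengths of its nodes. Here I extend these bounds
to all strongly connected directed networks, in a form that also sharpens them
in the reversible case. For every list of input strengths, I then determine the
largest spectral gap that any network can have, up to a factor $e/(e-1)+o(1)$ in
general and asymptotically exactly when enough nodes are strongly driven. In
particular, the largest possible ratio of the gap to the second smallest strength
is $(1+o(1))\log_2N$ for $N$ nodes, whereas for reversible networks it is at most
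$2$. The networks that achieve these gaps are explicit and sparse. At the other end
of the spectrum, the largest real part is at least $\frac34N^{-1/3}$ times the
largest strength, which improves an earlier bound of order $N^{-1/2}$.

\end{abstract}

\maketitle

\section{Introduction}

Whether a network of coupled units falls into step, and how quickly, is decided
largely by the two extreme nonzero eigenvalues of its Laplacian matrix
\cite{msf,BP}. These eigenvalues depend on every link, while the quantities under
a designer's control are usually local, such as the total strength of the input
received by each node. Motter \cite{motter}, extending Ref.~\cite{zmk}, bounded
both eigenvalues on both sides in terms of the smallest and largest input
strengths. His theorem applies to undirected networks and their node-by-node
rescalings, and he noted that other directed networks can behave quite
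differently. How much of the spectrum do the input strengths still control when
the links are arbitrary?

In this paper, I remove the symmetry assumption. The first result is a set of four
bounds, valid for every strongly connected network, that imply the four bounds of
Ref.~\cite{motter}. The principal result concerns the spectral gap. I show that
a single number $B$, computed from the strengths alone, not only bounds the gap
but is nearly attained, whatever the strengths are. It follows that directed links
can raise the gap above its reversible limit by a factor of order $\log N$, and by
no more. The proof is constructive and gives a method for network design.

Several earlier results are close to these. The effect of irreversibility on the
gap has been bounded in terms of currents and entropy production \cite{KJZ,KOI}
and in terms of edge expansion \cite{MS}. In the last case, Mehta and Schulman
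showed that a loss polynomial in $N$ is unavoidable. Drnov\v{s}ek \cite{drn} proved
a bound of order $N^{-1/2}$ on the spread of a nonnegative matrix with a zero
diagonal entry, which I improve to order $N^{-1/3}$. The inequality that defines
$B$ is a continuous-time form of a standard trace condition for nonnegative
matrices, and what is new is its near-converse. Ellard and \v{S}migoc \cite{ES}
showed that trace conditions characterize the possible diagonals when all
non-Perron eigenvalues have nonpositive real parts. I use their
companion-plus-diagonal matrices, but without that restriction on the spectrum.
Realizing a spectrum with the help of many auxiliary nodes and of power series is
an idea from Refs.~\cite{BH,KOR,laffey}, where neither the diagonal nor the size
is prescribed. Here both are.

The bounds are stated in Sec.~\ref{sec2}, and their meaning for synchronization is
recalled in Sec.~\ref{sec3}. Section~\ref{sec4} presents the design method, and
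Sec.~\ref{sec5} compares reversible and directed networks. The last section lists
the questions left open. The proofs are given in the appendix.

\section{Eigenvalue Bounds}
\label{sec2}

\subsection{Class of Networks}

A network of $N\ge2$ nodes is given by a matrix $A$, where $A_{ij}\ge0$ is the
weight of the link from $j$ to $i$ and $A_{ii}=0$. I assume only that the network
is strongly connected. The nodes are labeled so that the input strengths
$S_i=\sum_jA_{ij}$ satisfy $0<S_1\le\cdots\le S_N$, and
$S={\rm diag}(S_1,\dots,S_N)$. The Laplacian $G=S-A$ has eigenvalues
\begin{equation}
0=\lambda_1<\re\lambda_2\le\cdots\le\re\lambda_N ,
\end{equation}
and $\re\lambda_2$ is the {\it spectral gap}. Matrix $G$ need not be
diagonalizable. Its left null vector $\pi$ is positive and is normalized by
$\sum_i\pi_i=1$.

The network is {\it reversible} if $\pi_iA_{ij}=\pi_jA_{ji}$ for all $i,j$.
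Reference~\cite{motter} assumes that $(k_i/S_i)A_{ij}$ is symmetric, where $k_i$
is the degree of node $i$. Such networks are reversible, with
$\pi_i\propto k_i/S_i$.

\subsection{Coupling Matrices}

The normalized Laplacian $\hat G=S^{-1}G$ describes the {\it substrate}, that is,
the network with its strengths factored out. Let $w$ be the unit vector with
$w_i\propto\sqrt{\pi_iS_i}$, let $W={\rm diag}(w)$, and write
\begin{equation}
W\hat GW^{-1}=H+K,\qquad H^T=H,\qquad K^T=-K .
\label{HK}
\end{equation}
Since $(w_i^2)$ is the left null vector of $\hat G$, this decomposition depends
only on the substrate. One has $Hw=Kw=0$. Matrix $H$ is Chung's directed
Laplacian \cite{chung}, with eigenvalues $0=\mu_1<\mu_2\le\cdots\le\mu_N$. I
measure irreversibility by the smallest $\tau$ such that
\begin{equation}
|x^TKy|\le\tau\,(x^THx)^{1/2}(y^THy)^{1/2}
\label{tau}
\end{equation}
for all real vectors $x,y$. Thus $\tau=0$ exactly for reversible networks, and
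in that case the $\mu_j$ are the eigenvalues of $\hat G$.

Three more quantities enter the bounds. The first is $g_i=(1-\pi_i)^{-1}$. The
second is the spectrum $0=\theta_1<\theta_2\le\cdots\le\theta_N$ of
$S^{1/2}(I-ww^T)S^{1/2}$. By interlacing, $S_{j-1}\le\theta_j\le S_j$, and when
$S_{j-1}<S_j$ the value $\theta_j$ is the only root of
$\sum_iw_i^2/(S_i-\theta)=0$ between them. The third is the {\it largest number
$B$} such that
\begin{equation}
Z(t)\equiv\sum_{i=1}^Ne^{-tS_i}\le1+(N-1)e^{-tB}\quad\mbox{for all }t\ge0 .
\label{B}
\end{equation}
It depends on the strengths only and is found by a one-dimensional minimization.

\subsection{Extreme Eigenvalues: Bounds for Arbitrary Link Directions}

For the networks it covers, the theorem of Ref.~\cite{motter} states that
\begin{equation}
S_N\le\lambda_N\le\mu_NS_N,\qquad h\,\mu_2S_1\le\lambda_2\le gS_1 ,
\label{old}
\end{equation}
where $g$ is the value of $g_i$ at a node of minimum strength and
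$h=(\sum_iw_i^2/S_i)/(\sum_iw_i^2/S_i^2)^{1/2}\le1$. The following theorem
replaces it.
\medskip

\noindent{\bf Theorem 1:} Let $\Gamma=(1+\tau^2)(3N)^{2\tau}$. Every strongly
connected network satisfies
\begin{eqnarray}
\max\Big\{\frac{\max_ig_iS_i}{\Gamma},\;\frac{3S_N}{4(N-1)^{1/3}}\Big\}
\le\re\lambda_N\le\mu_N\theta_N ,
\label{top}\\
\mu_2\theta_2\le\re\lambda_2\le\min\big\{\Gamma\min_ig_iS_i,\;B\big\},
\label{bottom}
\end{eqnarray}
and $S_2\le B\le(S_1+S_2)\log_2(3N)$. If the network is reversible, then also
$\mu_2\theta_j\le\lambda_j\le\mu_N\theta_j$ for every $j$.
\medskip

For reversible networks $\Gamma=1$. Since $g_i>1$, $\theta_N\le S_N$, and
$\theta_2\ge S_1$, each of the four bounds is then at least as strong as its
counterpart in Eq.~(\ref{old}), and the factor $h$ is no longer needed. This part
of the theorem uses only classical comparison arguments, due to Fiedler, Ostrowski,
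and Bendixson \cite{fiedler,ostrowski,HJ}. For weakly irreversible networks, with
$\tau\ln N\ll1$, the factor $\Gamma$ stays close to $1$, in analogy with Kahan's
estimate for nearly Hermitian matrices \cite{kahan}. The bounds $B$ and
$\frac34S_N(N-1)^{-1/3}$ require no information about the links.

The second theorem shows that $B$ is essentially the best bound of this kind,
for each individual list of strengths. Let $\lambda^*$ be the supremum of
$\re\lambda_2$ over all strongly connected networks with strengths
$S_1,\dots,S_N$.
\medskip

\noindent{\bf Theorem 2:} (a) As $N\to\infty$, uniformly over all lists of
positive strengths,
\begin{equation}
\big(1-e^{-1}-o(1)\big)B\le\lambda^*\le B .
\label{opt}
\end{equation}
(b) If at least $N^{1-o(1)}$ of the strengths exceed $B$ by a factor that tends to
infinity, then $\lambda^*=(1-o(1))B$. In both cases the lower bound is achieved by
networks with at most $4N$ links.

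\section{Synchronization Problem}
\label{sec3}

\subsection{Oscillator Network}

For identical units coupled according to
\begin{equation}
\dot{\bf x}_i={\bf F}({\bf x}_i)-\sigma\sum_{j=1}^NG_{ij}{\bf E}({\bf x}_j),
\end{equation}
the linear stability of a synchronous state is governed by a master stability
function $\Lambda$. The stability condition is $\Lambda(\sigma\lambda_j)<0$ for all
$j\ge2$ \cite{msf}, also when $G$ is not diagonalizable \cite{NM}.

\subsection{Stability and Coupling Cost}

When ${\bf E}({\bf x})={\bf x}$, one has $\Lambda(\zeta)=\Lambda_0-\re\zeta$, where
$\Lambda_0$ is the largest Lyapunov exponent of one unit. For $\Lambda_0>0$, the
synchronization threshold is $\sigma_{\min}=\Lambda_0/\re\lambda_2$ and the
coupling cost is $\sigma_{\min}\sum_iS_i$. Theorem~2 therefore gives the lowest
threshold and the lowest cost compatible with prescribed strengths, within a factor
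$e/(e-1)+o(1)\approx1.58$.

When the stability region is bounded, the eigenratio
$R=\re\lambda_N/\re\lambda_2$ also matters, as do the imaginary parts. In that
case it suffices to confine all nonzero eigenvalues to a small enough disk, which
is done in Sec.~\ref{sec5}.

\section{Design of Networks with Predefined Input Strengths}
\label{sec4}

\subsection{Network Design}

The building block is a directed chain closed by one node that collects input
from all the others.
\medskip

\noindent{\bf Lemma:} Fix $0<s<r<1$ and $0<\gamma<1$. There are $\eta\in(0,1)$ and
$N_0$, depending only on $s,r,\gamma$, such that the following holds for
$N\ge N_0$. Suppose that $1>a_1\ge\cdots\ge a_J\ge r$, that $2\le J\le2N^\gamma$,
and that
\begin{equation}
\sum_{i=1}^Ja_i^m\le1+Ns^m\quad\mbox{for all integers }m\ge1 .
\label{hyp}
\end{equation}
Then for every $n\ge N^{1-\eta}/3$ there is an irreducible stochastic $n\times n$
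matrix $P$ with diagonal
\[
\Big(a_1,\dots,a_J,\,0,\dots,0,\,\max\big\{0,1-\textstyle\sum_ia_i\big\}\Big)
\]
whose eigenvalues other than $1$ lie in $|z|<r$. Its nonzero off-diagonal entries
are confined to the superdiagonal and the last row.
\medskip

The entries of $P$ are given in Eq.~(\ref{P}). The lemma leads to a
quantitative form of Theorem~2.
\medskip

\noindent{\bf Proposition:} Fix $\kappa>0$ and
$0<\delta<\kappa(1-e^{-1/\kappa})$. There are $\eta>0$ and $N_0$, depending only on
$\kappa$ and $\delta$, with the following property. If $N\ge N_0$ and at least
$N^{1-\eta}$ of the strengths satisfy $S_i\ge\kappa B$, then some strongly
connected network with these strengths and at most $4N$ links has
$\re\lambda_2>\delta B$.
\medskip

The procedure is as follows. Choose units in which $\kappa B=1$, and call node
$i$ {\it weak} if $S_i\le\delta B$. Let $J$ be the number of weak nodes, and suppose
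that $J\ge2$ (the other case is elementary).

\begin{enumerate}
\item Apply the lemma with $a_i=1-S_i$, $s=e^{-1/\kappa}$, $r=1-\delta/\kappa$,
$\gamma=\delta$, and $n=\lfloor N^{1-\eta}/2\rfloor$. The {\it core} is the network
with Laplacian $I-P$. Its first $J$ nodes are the weak nodes. Each of its other
nodes $u$ has a strength $c_u\le1$.

\item Represent each such $u$ by two nodes $u',u''$ of prescribed strength at least
$1$. Both receive all the inputs of $u$, and $u'$ supplies all the outputs of
$u$. Add the links $A_{u'u''}=S_{u'}-c_u$ and $A_{u''u'}=S_{u''}-c_u$.

\item Let every remaining node receive its whole input from node $1$.

\item Replace $A$ by $(1-\epsilon)A+\epsilon A'$, where $A'$ is a directed ring
through all $N$ nodes with the same strengths and $\epsilon>0$ is small.
\end{enumerate}

\subsection{Analytical Example}

Take $S_1=S_2=1$ and $S_3=\cdots=S_N=\ln^2N$. For each fixed $t_0>\ln2$ one has
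$Z(t_0)\le1$ when $N$ is large. Equations~(\ref{Bup}) and (\ref{Blow}) then give
$B=(1+o(1))\log_2N$, so Theorem~2(b) applies. Since Eq.~(\ref{Bup}) holds for all
strengths, this determines the worst case.
\medskip

\noindent{\bf Corollary 1:} Over all strongly connected networks of $N$ nodes,
\begin{equation}
\sup\frac{\re\lambda_2}{S_2}=(1+o(1))\log_2N .
\end{equation}

In contrast, every reversible network has
\begin{equation}
\lambda_2\le\min\{g_1S_1,g_2S_2\}\le S_1+S_2\le2S_2 ,
\label{rev}
\end{equation}
where the middle inequality follows from $\pi_1+\pi_2\le1$.
\medskip

\noindent{\it Remark:} It is necessary to use the second smallest strength. A
single weak node can drive all the others, and the gap then stays bounded away from
zero as $S_1\to0$, as already observed in Ref.~\cite{motter}.

\section{Impact of the Link Directions on Synchronization}
\label{sec5}

\subsection{Synchronizability of Reversible and Nearly Reversible Networks}

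Theorem~1 implies
\begin{equation}
\frac{1}{\Gamma^2}\,\frac{\max_ig_iS_i}{\min_ig_iS_i}\le R\le
\frac{\mu_N}{\mu_2}\,\frac{\theta_N}{\theta_2}.
\end{equation}
The upper bound shows that a substrate with $\mu_N/\mu_2$ close to $1$ gives
$R$ at most about $S_N/S_1$, however irreversible it is.

The gain over Eq.~(\ref{old}) can be large even within the class of
Ref.~\cite{motter}. On a regular undirected substrate, take $S_1=1$ and
$S_2=\cdots=S_N=N$. Then $\theta_2=2-1/N$ and $g_1=2+1/(N-1)$, so Theorem~1 places
$\lambda_2$ between about $2\mu_2$ and $2$. Here $h\sim2/\sqrt N$, and the lower
bound in Eq.~(\ref{old}) tends to zero.

\subsection{Synchronizability of General Directed Networks}

The real part $\re\lambda_N$ is at least the mean strength $\bar S$, because
$\Tr G=N\bar S$. Hence every network obeys
\begin{equation}
R\ge\frac{\bar S}{B}\ge\frac{\bar S}{2S_2\log_2(3N)} .
\end{equation}
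A bounded eigenratio thus requires $\bar S/S_2=O(\log N)$. Heterogeneity of this
order can coexist with almost perfect synchronizability.
\medskip

\noindent{\bf Corollary 2:} Fix $0<r<1$ and let $c_r=\ln2\,\ln(2/r)$. For all large
$N$ there is a strongly connected network with $S_1=S_2=c_r/\ln N$ and
$S_3=\cdots=S_N=1$ whose nonzero eigenvalues all lie in $|\lambda-1|<r$.
\medskip

To see this, apply the lemma with $s=r/2$, $\gamma=1/2$, $J=2$,
$a_1=a_2=1-c_r/\ln N$, and $n=N$, and take $G=I-P$. Condition~(\ref{hyp}) holds
because $Ns^m\ge1$ for $m\le\ln N/\ln(1/s)$, while $a_1^m\le1/2$ for larger $m$.
These networks have $R<(1+r)/(1-r)$. By Eqs.~(\ref{top}) and (\ref{rev}), a
reversible network with the same strengths has $R\ge(\ln N)/(2c_r)$.
\medskip

\noindent{\it Remark:} The inequality $\lambda_N\ge S_N$ fails for directed
networks. The ring with strengths $(1,1,4)$ has eigenvalues $0,3,3$, an example
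equivalent to one in Ref.~\cite{drn}. That reference shows that a nonnegative
$N\times N$ matrix $M$ with spectral radius $1$ and a zero diagonal entry has two
eigenvalues more than $2/(4+\sqrt{2(N+3)})$ apart, for $N\ge6$.
Equation~(\ref{top}) improves this to a distance of at least $\frac34(N-1)^{-1/3}$.
Indeed, for irreducible $M$, the matrix $I-M$ is diagonally similar to a Laplacian
with $S_N=1$, and the reducible case follows by continuity.

\section{Concluding Remarks}

The input strengths limit the extreme Laplacian eigenvalues of every strongly
connected network. For the spectral gap, the limit is the number $B$ of
Eq.~(\ref{B}), and sparse networks come within a constant factor of it for every
list of strengths. The largest benefit that link directions can bring is
logarithmic in the size of the network.

Three limitations should be noted. I do not claim that the constant $1-e^{-1}$ in
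Eq.~(\ref{opt}) is optimal. Nor do I claim this for the size dependence of the
lower bound in Eq.~(\ref{top}) or of the factor $\Gamma$. Finally, the design
method chooses the topology freely and controls only the eigenvalues. It does not
control transients, which can be long in non-normal networks, and the best gap on
a prescribed topology remains to be determined.

\appendix
\section*{Appendix. Proof of the Theorems}
\setcounter{section}{1}

Steps 1--5 prove Theorem~1, Steps 6--9 prove the lemma, and Step 10 proves the
proposition and Theorem~2. I write $X\preceq X'$ when $X'-X$ is positive
semidefinite, and $\|\cdot\|$ for the operator norm.\\

\noindent{\it Step 1}: Let $v_i=\sqrt{\pi_i}$ and $Q_{ij}=v_iG_{ij}/v_j$. Matrix
$Q$ is similar to $G$, and Eq.~(\ref{HK}) gives
\begin{equation}
Q=X+Y,\qquad X=S^{1/2}HS^{1/2},\qquad Y=S^{1/2}KS^{1/2}.
\end{equation}
Since $Qv=Q^Tv=0$, the subspace $v^\bot$ is invariant under $X$ and $Y$, and the
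eigenvalues of $Q$ on it are $\lambda_2,\dots,\lambda_N$. From $\pi^TG=0$ one
obtains
\[
x^TXx=\frac12\sum_{i,j}\pi_iA_{ij}\Big(\frac{x_i}{v_i}-\frac{x_j}{v_j}\Big)^2 ,
\]
so $X$ has eigenvalues $0=\xi_1<\xi_2\le\cdots\le\xi_N$. By Eq.~(\ref{tau}), on
$v^\bot$ one can write
\begin{equation}
Q=X^{1/2}(I+\Omega)X^{1/2},\qquad\Omega^T=-\Omega,\qquad\|\Omega\|\le\tau .
\label{Om}
\end{equation}

\noindent{\it Step 2}: Multiply
$\mu_2(I-ww^T)\preceq H\preceq\mu_N(I-ww^T)$ by $S^{1/2}$ on both sides. The
min-max principle gives
\begin{equation}
\mu_2\theta_j\le\xi_j\le\mu_N\theta_j .
\end{equation}
If $x\in v^\bot$ is a complex unit eigenvector for $\lambda_j$, then
$\re\lambda_j=x^*Xx\in[\xi_2,\xi_N]$. This proves the upper bound in
Eq.~(\ref{top}) and the lower bound in Eq.~(\ref{bottom}). Next, the diagonal
entries of $\xi_2(I-vv^T)\preceq X\preceq\xi_N(I-vv^T)$, with $X_{ii}=S_i$, give
\begin{equation}
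\xi_2\le g_iS_i\le\xi_N\quad\mbox{for all }i .
\label{xi}
\end{equation}
If $\tau=0$, then $\lambda_j=\xi_j$. This proves the last statement of Theorem~1
and, in this case, the bounds involving $\Gamma$.\\

\noindent{\it Step 3}: Let $\tau>0$. I claim that if $M=T(I+\Omega)T^T$, where $T$
is real and invertible of order at most $N$ and $\Omega$ is real and antisymmetric
with $\|\Omega\|\le\tau$, then some eigenvalue $\lambda$ of $M$ satisfies
\begin{equation}
\re\lambda\ge(3N)^{-2\tau}\|TT^T\| .
\label{claim}
\end{equation}
Put $E=T^TT$ and $m=\max\{1,\lfloor1/\tau\rfloor\}$, so that $1/m\le2\tau$. The
polynomial $\Tr[E(I+y\Omega)]^m$ equals $\Tr M^m$ at $y=1$, and transposition
shows that it is even in $y$. By H\"older's inequality for Schatten norms
\cite{bhatia}, its coefficient of $y^l$ is at most ${m\choose l}\tau^l\Tr E^m$ in
modulus. If $m=1$, then $\Tr M=\Tr E$. If $m\ge2$, then $m\tau\le1$. In both cases,
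\[
\Tr M^m\ge(2-\cosh1)\Tr E^m\ge\|E\|^m/3 .
\]
Every eigenvalue $\lambda=|\lambda|e^{i\phi}$ of $M$ lies in its numerical range,
so $\re\lambda>0$ and $|\phi|\le\arctan\tau$. For $m\ge2$ this gives
$m|\phi|\le1$ and hence $\cos m\phi\le\cos^m\phi$. Thus
$\re(\lambda^m)\le(\re\lambda)^m$ in both cases. It follows that
$N(\max\re\lambda)^m\ge\|E\|^m/3$, which proves Eq.~(\ref{claim}).

Applied to Eq.~(\ref{Om}), the claim gives $\re\lambda_N\ge\xi_N/\Gamma$. On
$v^\bot$ one also has
\[
Q^{-1}=T(I-\Omega)T^T,\qquad T=X^{-1/2}(I-\Omega^2)^{-1/2},
\]
with $\|TT^T\|\ge[(1+\tau^2)\xi_2]^{-1}$. Therefore
$\re(1/\lambda_j)\ge1/(\Gamma\xi_2)$ for some $j\ge2$, and so
$\re\lambda_2\le|\lambda_j|\le\Gamma\xi_2$. Together with Eq.~(\ref{xi}), this
proves both bounds involving $\Gamma$.\\

\noindent{\it Step 4}: To prove the remaining bound in Eq.~(\ref{top}), rescale so
that $S_N=1$ and put $c=64/9$. I first show that
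\begin{equation}
c\Tr G^3-\Tr G^4\ge3\sum_iS_i^4 .
\label{quartic}
\end{equation}
Since $A$ has zero diagonal,
\begin{eqnarray}
\fl\Tr G^3=\sum_iS_i^3+3\Tr SA^2-\Tr A^3,\nonumber\\
\fl\Tr G^4=\sum_iS_i^4+4\Tr S^2A^2+2\Tr(SA)^2-4\Tr SA^3+\Tr A^4 .\nonumber
\end{eqnarray}
The terms of second order in $A$ contribute at least $(3c-6)\Tr SA^2\ge0$ to the
l.h.s.\ of Eq.~(\ref{quartic}). For the other terms, introduce the stochastic matrix
$\tilde A=S^{-1}A$, the numbers $\rho_i=(\tilde A^3)_{ii}\in[0,1]$, and the function
$f(y)=cy^3-4y^4$. Because $9c=64$, the function $f$ is convex in $\ln y$ for
$0<y\le1$. Using the arithmetic-geometric mean inequality and then this convexity,
\begin{eqnarray}
\fl c\Tr A^3-4\Tr SA^3&=&\sum_{i,j,k}\tilde A_{ij}\tilde A_{jk}\tilde A_{ki}\,
S_iS_jS_k\Big[c-\frac43(S_i+S_j+S_k)\Big]\nonumber\\
&\le&\sum_{i,j,k}\tilde A_{ij}\tilde A_{jk}\tilde A_{ki}\,
f\big((S_iS_jS_k)^{1/3}\big)\le\sum_i\rho_if(S_i).\nonumber
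\end{eqnarray}
The arithmetic-geometric mean inequality also gives
$\Tr A^4\le\sum_i(\tilde A^4)_{ii}S_i^4$, and
\[
(\tilde A^4)_{ii}=\sum_{j\ne i}(\tilde A^3)_{ij}\tilde A_{ji}\le1-\rho_i .
\]
Collecting terms, the l.h.s.\ of Eq.~(\ref{quartic}) is at least
\[
\sum_i\big[(1-\rho_i)(cS_i^3-2S_i^4)+3\rho_iS_i^4\big]\ge3\sum_iS_i^4 ,
\]
since $c\ge5$. Now write $\lambda_j=x+iy$, where $0\le x\le2$ by Gershgorin's
theorem. Then
\[
\re(c\lambda_j^3-\lambda_j^4)=cx^3-x^4-y^4-3xy^2(c-2x)\le cx^3 .
\]
Summing over $j\ge2$ gives $(N-1)(\re\lambda_N)^3\ge3/c=(3/4)^3$, as required.\\

\noindent{\it Step 5}: Matrix $S_NI-G$ is nonnegative, so the diagonal entries of
its powers dominate the powers of its diagonal entries. Hence
$(e^{-tG})_{ii}\ge e^{-tS_i}$ for $t\ge0$, and
\[
Z(t)\le\Tr e^{-tG}\le1+(N-1)e^{-t\re\lambda_2}.
\]
This proves $\re\lambda_2\le B$. Also $B\ge S_2$, because
$Z(t)\le1+(N-1)e^{-tS_2}$. For $0<\epsilon<1$, choose $t$ such that
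$2e^{-t(S_1+S_2)/2}=1+\epsilon$. Then $Z(t)\ge1+\epsilon$, and Eq.~(\ref{B}) gives
\begin{equation}
B\le\frac{S_1+S_2}{2}\,\frac{\ln[(N-1)/\epsilon]}{\ln[2/(1+\epsilon)]} .
\label{Bup}
\end{equation}
The choice $\epsilon=\sqrt2-1$ completes the proof of Theorem~1. The choice
$\epsilon=1/\ln N$ gives $B\le(1+o(1))S_2\log_2N$. $\Box$\\

\noindent{\it Remark 1:} If $Z(t_0)\le1$, then
\begin{equation}
B\ge(\ln N)/t_0 .
\label{Blow}
\end{equation}
Indeed, for $t\le t_0$ the convexity of $\ln Z$ gives
$Z(t)\le N^{1-t/t_0}\le1+(N-1)N^{-t/t_0}$, and for $t>t_0$ one has $Z(t)\le1$.\\

\noindent{\it Remark 2:} Setting $t=(\ln N)/B$ in Eq.~(\ref{B}) gives $Z(t)\le2$.
Therefore, for every $y>0$,
\begin{equation}
\#\{i:S_i\le yB\}\le2N^y .
\label{count}
\end{equation}

\noindent{\it Step 6}: I now turn to the lemma, starting with the choice of the
spectrum. In Steps 6--9, implied constants depend only on $s,r,\gamma$, and $N$ is
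large. Put
\[
p_m=\sum_{i=1}^Ja_i^m,\qquad u_m=\max\{p_m-1,0\},\qquad
U(x)=\sum_{m\ge1}\frac{u_m}{m}x^m .
\]
Since $p_m\to0$, the function $U$ is a polynomial. Write
$e^{-U(x)}=\sum_me_mx^m$ and define the monic polynomials
\begin{equation}
q(z)=\sum_{m=0}^{n-1}e_mz^{n-1-m},\qquad\varphi(z)=(z-1)q(z).
\end{equation}
Fix $r_1\in(s,r)$ and $\alpha\in(0,1)$ with $s^\alpha<r_1$, and let
$\eta=(1-\alpha)(1-\gamma)/2$. By Eq.~(\ref{hyp}),
\[
u_m\le\min\{2N^\gamma,Ns^m\}\le(2N^\gamma)^{1-\alpha}(Ns^m)^\alpha
\le2N^{1-2\eta}s^{\alpha m}.
\]
Thus $U_0\equiv U(1/r_1)$ and $J$ are both $O(N^{1-2\eta})=O(nN^{-\eta})$. Cauchy's
estimate gives $|e_m|\le e^{U_0}r_1^m$. For $|x|\le1/r$, it follows that
\[
\Big|\sum_{m\ge n}e_mx^m\Big|\le\frac{e^{U_0}(r_1/r)^n}{1-r_1/r}
<e^{-U_0}\le|e^{-U(x)}| .
\]
The truncated series therefore has no zeros in $|x|\le1/r$. Equivalently, all zeros
of $q$ lie in $|z|<r$.

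Let $d_i=a_i$ for $i\le J$ and $d_i=0$ for $J<i\le n$, and put
$\omega_j(z)=\prod_{i<j}(z-d_i)$. Newton's interpolation formula reads
\begin{equation}
\varphi(z)=\omega_{n+1}(z)-\sum_{j=1}^nb_j\omega_j(z),\qquad
b_j=-\varphi[d_1,\dots,d_j],
\label{newton}
\end{equation}
where square brackets denote divided differences \cite{deboor}. The next two steps
show that every $b_j$ is nonnegative.\\

\noindent{\it Step 7}: Let $J\le j\le n$. The divided difference of $z^k$ at
$d_1,\dots,d_j$ is the coefficient of $x^{k-j+1}$ in
$\prod_{i\le j}(1-d_ix)^{-1}$. Moreover, $x^n\varphi(1/x)$ agrees with
$(1-x)e^{-U(x)}$ through order $n-1$, and $1\le n-j+1\le n-1$. Hence $-b_j$ is the
coefficient of $x^{n-j+1}$ in
\[
F(x)=\frac{(1-x)e^{-U(x)}}{\prod_{i\le J}(1-a_ix)}=(1-x)\Phi(x),\qquad
\Phi(x)=\exp\sum_{m\ge1}\frac{\nu_m}{m}x^m ,
\]
where $\nu_m=p_m-u_m=\min\{p_m,1\}$. With $\nu_0=1$, the sequence $\nu_m$ is
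nonnegative and nonincreasing, and differentiation gives
\begin{equation}
-xF'(x)=\Phi(x)\sum_{m\ge1}(\nu_{m-1}-\nu_m)x^m .
\end{equation}
Both factors on the r.h.s.\ have nonnegative coefficients, so $b_j\ge0$. In
particular, $b_n=1-\nu_1$. This identity is familiar from the study of discrete
self-decomposable distributions \cite{SvH}.\\

\noindent{\it Step 8}: For $j=1$ one has $b_1=(1-a_1)q(a_1)>0$. For $2\le j<J$, the
product rule for divided differences gives
\begin{equation}
b_j=(1-a_1)\,q[a_1,\dots,a_j]-q[a_2,\dots,a_j].
\label{bj}
\end{equation}
By the Gauss--Lucas theorem, the zeros of every nonconstant derivative of $q$ lie
in $|z|<r$. For such a zero $z$ and for $y\in[r,1]$, one has
$\re\,(y-z)^{-1}\ge(y+|z|)^{-1}\ge1/2$. Summing over the zeros of $q^{(k)}$ yields
\begin{equation}
q^{(k+1)}\ge\ell\,q^{(k)}>0\quad\mbox{on }[r,1],\qquad0\le k<J,\qquad
\ell=\frac{n-J}{2}.
\label{growth}
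\end{equation}

The Hermite--Genocchi formula \cite{deboor} states that
$(j-1)!\,q[a_1,\dots,a_j]$ is the mean of $q^{(j-1)}(\chi)$, where
$\chi=\sum_it_ia_i$ and $(t_1,\dots,t_j)$ is uniform on the simplex. Write
$\chi=t_1a_1+(1-t_1)\chi'$. Then $\chi'$ is independent of $t_1$ and is the
corresponding random average of $a_2,\dots,a_j$. Since
$\chi-\chi'\ge t_1(a_1-a_2)$, Eq.~(\ref{growth}) gives
\[
q^{(j-1)}(\chi)\ge e^{\ell t_1(a_1-a_2)}q^{(j-1)}(\chi')
\ge\ell\,e^{\ell t_1(a_1-a_2)}q^{(j-2)}(\chi').
\]
Take means and apply Jensen's inequality, noting that $t_1$ has mean $1/j$. With
$D=\ell/J$, the result is
\[
q[a_1,\dots,a_j]\ge De^{D(a_1-a_2)}\,q[a_2,\dots,a_j]>0 .
\]
By Step 6, $D$ is at least a positive constant times $N^\eta$.

Put $y_1=1-a_1$ and $y_2=1-a_2\ge y_1$. In view of Eq.~(\ref{bj}), it remains to
show that
\begin{equation}
Dy_1e^{D(y_2-y_1)}\ge1 .
\label{need}
\end{equation}
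This is immediate if $Dy_1\ge1$. Otherwise, take
$m=\lceil\ln(2N)/\ln(r/s)\rceil$, so that $Ns^m\le r^m/2\le a_2^m/2$.
Equation~(\ref{hyp}) then gives $a_2^m/2\le1-a_1^m\le my_1$. Also
$a_2^m\ge e^{-my_2/r}$, because $a_2\ge r$. The l.h.s.\ of Eq.~(\ref{need}) is
therefore at least
\[
\frac{D}{2em}\,e^{(D-m/r)y_2},
\]
which exceeds $1$ for large $N$ since $m=O(\ln N)$.\\

\noindent{\it Step 9}: Define $P$ by
\begin{equation}
\fl P_{ii}=d_i,\quad P_{i,i+1}=1-d_i\quad(i<n),\qquad
P_{nj}=b_j\frac{\omega_j(1)}{\omega_n(1)}\quad(j\le n),
\label{P}
\end{equation}
with all other entries zero. This matrix is nonnegative, and it is irreducible
because $b_1>0$. Its last diagonal entry is $b_n=\max\{0,1-p_1\}$. Setting $z=1$ in
Eq.~(\ref{newton}) and using $\omega_{n+1}(z)=z\omega_n(z)$ shows that the last row
sums to $1$, so $P$ is stochastic.

Let $x_j=\omega_j(z)/\omega_j(1)$. The first $n-1$ components of $(zI-P)x$ vanish,
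and the last equals $\varphi(z)/\omega_n(1)$. The $(n,1)$ cofactor of $zI-P$ is
$\omega_n(1)$, and $x_1=1$. Cramer's rule thus gives $\det(zI-P)=\varphi(z)$.
Together with Step 6, this proves the lemma. $\Box$\\

\noindent{\it Step 10}: Consider the procedure of Sec.~\ref{sec4}. The assumption on
$\delta$ implies $\delta<1$ and $s<r<1$, and $\eta$ is taken from the lemma.

Suppose first that $J\ge2$. The weak nodes have $a_i\ge r$, and
Eq.~(\ref{count}) gives $J\le2N^\delta$. Since $B=1/\kappa$, Eq.~(\ref{B}) gives
$\sum_{i\le J}a_i^m\le Z(m)\le1+Ns^m$. The lemma therefore applies, and the nonzero
eigenvalues of the core have real parts greater than $1-r=\delta B$.

Stage (ii) uses at most $2n\le N^{1-\eta}$ nodes of strength at least $1$. These
exist by hypothesis, and none of them is weak. They all receive their prescribed
strengths, and
\[
(Gx)_{u'}-(Gx)_{u''}=(S_{u'}+S_{u''}-c_u)(x_{u'}-x_{u''}).
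\]
The subspace on which $x_{u'}=x_{u''}$ for all $u$ is thus invariant, and $G$ acts
on it as the Laplacian of the core. The additional eigenvalues are
$S_{u'}+S_{u''}-c_u\ge1>\delta B$. The nodes added in stage (iii) have no outputs
and are not weak, so each contributes an eigenvalue $S_i>\delta B$. At this point
there are at most $N+4n\le3N$ links.

If instead $J\le1$, let node $1$ receive its input from node $2$ and let every other
node receive its input from node $1$. The nonzero eigenvalues are
$S_1+S_2,S_3,\dots,S_N$, and all exceed $\delta B$.

In either case, stage (iv) preserves the strengths, adds at most $N$ links, and
makes the network strongly connected. By continuity of the eigenvalues,
$\re\lambda_2>\delta B$ for small $\epsilon$. This proves the proposition.

The upper bound in Theorem~2 is part of Theorem~1. For the lower bound in (a), fix
$0<\delta<1-e^{-1}$ and choose $\kappa<1$ with $\delta<\kappa(1-e^{-1/\kappa})$. By
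Eq.~(\ref{count}), at least $N-2N^\kappa$ strengths exceed $\kappa B$. The
proposition therefore applies to every list of strengths once $N$ exceeds a number
depending only on $\delta$. For (b), fix $0<\delta<1$ and choose $\kappa$ so large
that $\delta<\kappa(1-e^{-1/\kappa})$. The hypothesis of (b) implies that of the
proposition for all large $N$, and this completes the proof. $\Box$

\end{document}
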